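\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\Sr}{\mathcal S}
\newcommand{\db}{\bar\partial}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip{\em Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}

\title{\bf Embedded eigenvalues in families of Dirac systems for the focusing DSII equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lump of the focusing Davey--Stewartson II (DSII) equation produces an embedded eigenvalue of the two-dimensional Dirac system, which is known to be structurally unstable. We determine the extent of this instability for all square integrable potentials and for families with any number of parameters. The first-order perturbation matrices of finitely many eigenvalues, of any multiplicities, can always be prescribed arbitrarily. The potentials without eigenvalues form a space of the weak homotopy type of $U/O$. Hence the eigenvalues can be removed from a family if and only if its index in quaternionic $K$-theory vanishes. They are unstable in every one-parameter family, but stable in an explicit two-parameter family through the lump.
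\end{abstract}

\section{Introduction}

Modulations of a small-amplitude wave train on shallow water obey the Davey--Stewartson system \cite{DS}. We are concerned with its integrable focusing form, the DSII equation
\begin{equation}
iu_t+u_{zz}+u_{\bar z\bar z}+4(g+\bar g)u=0,\qquad 2g_{\bar z}=(|u|^2)_z,
\end{equation}
where $z=x+iy$. Its inverse scattering transform \cite{FA} rests on the Dirac system
\begin{equation}\label{Dir}
\varphi_{1\bar z}=-u\varphi_2,\qquad \varphi_{2z}=\bar u\varphi_1 .
\end{equation}
A spectral parameter $k$ enters through the growth $e^{ikz}$ of the solutions. The essential spectrum fills the $k$-plane, so every eigenvalue (also called an exceptional point) is embedded.

There are no eigenvalues in the defocusing case, where Nachman, Regev and Tataru \cite{NRT} constructed the transform on all of $L^2$. In the focusing case eigenvalues carry the lumps of Arkadiev et al.\ \cite{APP}, and they obstruct the usual $\db$ problem. Lakshtanov and Vainberg \cite{LV} bypass them by enclosing them in a disc.

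Gadyl'shin and Kiselev \cite{GK} found that a double eigenvalue disappears under a nondegenerate perturbation of the potential. Pelinovsky and Sulem \cite{PS} reached this conclusion from a scalar spectral decomposition. Their Proposition 4.1 states that a perturbed lump has no eigenvalues if a certain matrix element $P_{jj}$ is nonzero, and they predicted the same behaviour for multi-lump potentials. Perry, with an appendix by Brown \cite{Pe}, gave a rigorous proof for one lump and smooth compactly supported perturbations, valid in the whole $k$-plane. These results treat eigenvalues of the lowest multiplicity, and one potential at a time.

Here we allow every $u\in L^2$, all multiplicities, and any finite number of parameters. We first prove that the perturbation matrices which generalize $P_{jj}$ satisfy no linear relations at any potential (Proposition 3.1). It follows that an arbitrarily small perturbation removes all eigenvalues from a potential, and even from a whole path of potentials. For larger families this is false, and our main result (Proposition 4.4) describes all the obstructions. If $\R\subset L^2$ is the set of potentials without eigenvalues, then the Dirac system defines a weak homotopy equivalence
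\begin{equation}
\R\longrightarrow\Omega^2Sp\simeq U/O .
\end{equation}
Here $Sp$, $U$ and $O$ are the stable classical groups, and $\Omega^2$ is the double loop space. Thus a family over an $n$-dimensional ball, with no eigenvalues on the boundary, has one invariant which decides whether the eigenvalues inside can be removed. It takes all values in the following group:
\begin{equation}\label{table}
\begin{array}{c|cccccccc}
n \bmod 8&1&2&3&4&5&6&7&0\\ \hline
\pi_{n-1}(\R)&0&\Z&\Z_2&\Z_2&0&\Z&0&0
\end{array}
\end{equation}

Several ideas in the proofs come from other subjects. The property in Proposition 3.1 is known as Arnold's transversality hypothesis \cite{CdV}, or as Petri's condition. It can fail for first-order elliptic operators, and Wendl proved it for generic Cauchy--Riemann operators \cite{We} (see also Ref.~\cite{DW}). We obtain it without any genericity assumption by means of an infinitesimal Darboux transformation, a device used by Grinevich and Taimanov for periodic Dirac operators \cite{GT}. The quaternionic notation is that of Pedit and Pinkall \cite{PP}, and the function space is taken from Ref.~\cite{NRT}. Stabilization by a rescaled special solution follows Taubes \cite{Ta}. The passage from finitely many $k$ to the whole plane adapts Vassiliev's method for complements of discriminants \cite{Va} (see also Refs.~\cite{RW,Au}). A related connectedness problem for Riemannian metrics was solved by Ammann and Dahl \cite{AD}.

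The spectral problem and its adjoint are set up in Section 2. Perturbation theory at an arbitrary potential is the subject of Section 3. Families are classified in Section 4, which ends with an explicit example. Section 5 discusses the results, and Appendix A proves the regularity and uniqueness statements used in Sections 2 and 3.

\section{The Spectral Problem in Quaternionic Form}

Let $\HH=\C+j\C$ be the quaternions, with $j^2=-1$ and $jc=\bar cj$ for $c\in\C$. In $\db=\frac12(\partial_x+i\partial_y)$ the number $i$ acts from the left, while scalars act from the right. Dimensions of kernels and ranks of operators are quaternionic. All other dimensions are real. We write $E=L^2(\C;\C)$ for the real Banach space of potentials, and $e_k=e^{i(kz+\bar k\bar z)}$.

\subsection{Eigenvalues of the Dirac System}

For $\Psi=\varphi_1+j\varphi_2$, Eq.~(\ref{Dir}) reads
\begin{equation}\label{Psi}
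\db\Psi=uj\Psi ,
\end{equation}
and the substitution $\Psi=e^{ikz}\psi$ gives
\begin{equation}\label{psi}
\db\psi=e_{-k}\,uj\psi .
\end{equation}
A solution $\psi\in L^4$ of Eq.~(\ref{psi}) is a {\em bound state}. We call $k$ an {\em eigenvalue of multiplicity} $m\geq1$ if the bound states form a space of dimension $m$. By Lemma A.1, any exponent in $(2,\infty)$ gives the same space. The double eigenvalues of Refs.~\cite{GK,PS} have $m=1$.

Let $\mathcal H=\dot H^{1/2}(\C;\HH)$. We have $\mathcal H\subset L^4$ and $L^{4/3}\subset\dot H^{-1/2}$, and $\db:\mathcal H\to\dot H^{-1/2}$ is an isomorphism. The operator
\begin{equation}
T_u(k)\psi=-\db^{-1}(e_{-k}\,uj\psi)
\end{equation}
is therefore bounded on $\mathcal H$, with norm at most $C\|u\|_2$. The bound states form the kernel of $I+T_u(k)$. Let $\K$ be the space of compact $\HH$-linear operators on $\mathcal H$. Let $E'$ be the Banach space of continuous maps from $\hat\C=\C\cup\{\infty\}$ to $\K$ which vanish at $\infty$.

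\st{Lemma 2.1.} The map $T:u\mapsto T_u$ is bounded and real-linear from $E$ to $E'$.

\pf By density we may take $u\in C_0^\infty$. Then $k\mapsto e_{-k}u\in L^2$ is smooth, and $T_u(k)$ factors through the compact restriction $\mathcal H\to L^2({\rm supp}\,u)$. The norm of $T_u(k)$ is comparable to the supremum of $|\iint\chi e_{-k}uj\psi\,dxdy|$ over unit vectors $\chi,\psi\in\mathcal H$. The products of the components of $\chi$, $u$ and $\psi$ range over a precompact subset of $L^1$, on which the Riemann--Lebesgue lemma holds uniformly. Hence $\|T_u(k)\|\to0$ as $k\to\infty$. \eop

The dilations $U_\lambda\psi=\lambda^{-1/2}\psi(\cdot/\lambda)$ are unitary on $\mathcal H$ and tend weakly to zero as $\lambda\to\infty$. With $u^\lambda=\lambda^{-1}u(\cdot/\lambda)$ we have
\begin{equation}\label{sym}
T_{e_\kappa u}(k)=T_u(k-\kappa),\qquad T_{u^\lambda}(k)=U_\lambda T_u(\lambda k)U_\lambda^{-1}.
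\end{equation}

For a closed set $B\subset\hat\C$, let $\Sigma'_B$ be the closed set of all $f\in E'$ such that $I+f(k)$ fails to be invertible for some $k\in B$. Then $\Sigma_B=T^{-1}\Sigma'_B$ consists of the potentials with an eigenvalue in $B$. The complements are denoted by $\R'_B$ and $\R_B$. The subscript is omitted when $B=\hat\C$.

\subsection{Adjoint Bound States and Reduced Matrices}

The adjoint bound states are the solutions $\phi\in L^4$ of
\begin{equation}\label{adj}
\tfrac12(\phi_x+\phi_yi)+\phi\,e_{-k}\,uj=0 .
\end{equation}
They form a left vector space over $\HH$. Lemma A.1 applies to them, because $j\bar\phi$ solves Eq.~(\ref{psi}) with $e_{-k}u$ replaced by its conjugate. The operator $\db(I+T_u(k))$ is Fredholm of index zero. So the adjoint bound states also have dimension $m$, and the range of this operator is their annihilator. If $\Phi=\phi e^{-ikz}$ and $\Psi\in L^4_{\rm loc}$ solves Eq.~(\ref{Psi}), then both functions lie in $W^{1,4/3}_{\rm loc}$, and the product rule gives the balance equation
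\begin{equation}\label{bal}
(\Phi\Psi)_x+(\Phi i\Psi)_y=0 .
\end{equation}

Given bases $\psi_b$ and $\phi_a$ at an eigenvalue $k$, we define the {\em perturbation matrix} of $v\in E$ by
\begin{equation}
M_k(v)_{ab}=\iint\phi_a\,e_{-k}\,vj\,\psi_b\,dxdy,\qquad 1\le a,b\le m .
\end{equation}
Its role is the usual one. For $A_0\in I+\K$, let $P$ and $P'$ be the orthogonal projections onto $\ker A_0$ and $({\rm ran}\,A_0)^\perp$. Write an operator $A$ near $A_0$ in the corresponding block form, with $A_{11}=P'AP$. The block $A_{22}$ is invertible, and the {\em reduced matrix}
\begin{equation}\label{red}
\Sr(A)=A_{11}-A_{12}A_{22}^{-1}A_{21}=P'(A-A_0)P+{\rm O}(\|A-A_0\|^2)
\end{equation}
is analytic in $A$ and satisfies $\dim\ker\Sr(A)=\dim\ker A$. If $A_0=I+T_u(k)$ and $A=I+T_{u+v}(k)$, its linear term equals $M_k(v)$ in suitable bases.

\section{Perturbation Theory for an Arbitrary Potential}

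In this section we prove that the perturbation matrices are independent, and we derive two consequences for families.

\subsection{Independence of the Perturbation Matrices}

\st{Proposition 3.1.} Let $u\in L^2$, and let $F$ be a finite set of its eigenvalues, with multiplicities $m_k$. Then $v\mapsto(M_k(v))_{k\in F}$ maps $L^2$ onto $\bigoplus_{k\in F}\HH^{m_k\times m_k}$. The potentials for which each $k\in F$ is an eigenvalue of multiplicity exactly $m_k$ form a real-analytic submanifold of $L^2$ of codimension $4\sum m_k^2$.

\pf The second statement follows from the first and Eq.~(\ref{red}). To prove the first, list the basis vectors of all the eigenspaces as $\psi_1,\dots,\psi_p$, with eigenvalues $k_1,\dots,k_p$. A nonzero real functional of the matrices $M_k(v)$ has the form
$$
{\rm Re}\sum_a\iint\Phi_a\,vj\,\Psi_a\,dxdy={\rm Re}\iint vj\,\Pi\,dxdy,\qquad \Pi=\sum_a\Psi_a\Phi_a\in L^2 .
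$$
Here $\Psi_a=e^{ik_az}\psi_a$ and $\Phi_a=\phi_ae^{-ik_az}$, and the $\phi_a$ are now some adjoint bound states at $k_a$, not all zero. Suppose the functional vanishes for every $v$. Then $\Pi$ is complex-valued, so
\begin{equation}\label{comm}
\Pi i=i\Pi .
\end{equation}
We shall deduce that all $\phi_a$ vanish.

First we construct growing solutions. We have
$$
\|e_{-\kappa}u\|_{\dot H^{-1/2}}^2=\int|\hat u(\xi)|^2\,|\xi-2\bar\kappa|^{-1}d\xi .
$$
By dominated convergence, the mean of this quantity over the square $i\kappa\in n+[0,1]+i[0,1]$ tends to zero as $n\to\infty$. Choose points $\zeta_n=i\kappa_n$ in these squares at which it tends to zero. From now on $n$ is so large that $n>\max|k_a|$ and $\|T_u(\kappa_n)\|<\frac12$. Then
$$
\Psi^n=e^{\zeta_nz}(1+\nu_n),\qquad \nu_n=(I+T_u(\kappa_n))^{-1}\db^{-1}(e_{-\kappa_n}uj),
$$
solves Eq.~(\ref{Psi}), and $\nu_n\to0$ in $L^4$.

Next we define
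\begin{equation}\label{Om}
\omega_a^n(z)=\int_0^\infty(\Phi_a\,i\,\Psi^n)(z-t)\,dt .
\end{equation}
This function satisfies $|\omega_a^n|\le|e^{(\zeta_n-ik_a)z}|\,g_a^n$, where
$$
g_a^n(z)=\int_0^\infty e^{-(n-|k_a|)t}\,\big(|\phi_a|\,|1+\nu_n|\big)(z-t)\,dt .
$$
Since $\phi_a\in L^3\cap L^{12}$, Minkowski's inequality gives $g_a^n\in L^3$. By Eq.~(\ref{bal}),
\begin{equation}\label{dOm}
\partial_x\omega_a^n=\Phi_a\,i\,\Psi^n,\qquad \partial_y\omega_a^n=-\Phi_a\Psi^n
\end{equation}
in the sense of distributions. In particular $\omega_a^n$ lies in $W^{1,3}_{\rm loc}$ and is continuous. For $\Xi=\sum_a\Psi_a\omega_a^n$ we find from Eqs.~(\ref{comm}) and (\ref{dOm}) that
$$
\db\,\Xi-uj\,\Xi=\tfrac12(\Pi i-i\Pi)\Psi^n=0 .
$$
Moreover $|e^{-\zeta_nz}\Xi|\le\sum|\psi_a|g_a^n\in L^{12/5}$. By Lemma A.1, $e^{-\zeta_nz}\Xi$ is a bound state at $\kappa_n$. But $\kappa_n$ is not an eigenvalue, so
\begin{equation}\label{rel}
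\sum_a\Psi_a\,\omega_a^n=0\qquad\mbox{for all large }n .
\end{equation}

Finally, regard $\omega^n=(\omega^n_a)$ and $\Phi=(\Phi_a)$ as columns, and let $V(z)\subset\HH^p$ be the span of all the $\omega^n(z)$. The kernels $\zeta_ne^{-\zeta_nt}$ form an approximate identity on $t>0$, and $|\phi_a||\nu_n|\to0$ in $L^3$. So Eq.~(\ref{Om}) gives
$$
\omega^n\,\zeta_ne^{-\zeta_nz}\to\Phi i\quad\mbox{in }L^3_{\rm loc}.
$$
Passing to a subsequence, we see that $\Phi(z)\in V(z)$ almost everywhere.

Take a point where $\dim V(z)$ is maximal. On a disc about it, fixed columns $\omega^{n_1},\dots,\omega^{n_d}$ form a basis of $V(z)$, so the orthogonal projection $Q(z)$ onto $V(z)$ is in $W^{1,3}_{\rm loc}$ there. By Eq.~(\ref{dOm}), the derivatives of these columns lie in $V(z)$. Hence $(I-Q)\,dQ=0$. Taking adjoints and using $Q\,dQ\,Q=0$, we get $dQ=0$. Thus $V$ is constant on the disc, and Eq.~(\ref{rel}) gives $\sum\Psi_a\xi_a=0$ on the disc for every $\xi\in V$. By Lemma A.2, $\xi=0$. The maximal dimension is therefore zero, and $\Phi=0$ almost everywhere. This is a contradiction. \eop

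\subsection{Lifting and General Position}

For a finite set $F\subset\C$ we write $A_u=(I+T_u(k))_{k\in F}$. Operations on such tuples are taken componentwise. The next lemma says that any small compact perturbation of $A_u$ is equivalent to a perturbation of the potential.

\st{Lemma 3.2.} Let $\mathcal C\subset E$ be compact. There are $\epsilon>0$ and continuous functions $w\in E$ and $L_1,L_2\in\K^F$ of $(v,K)\in E\times\K^F$, defined for ${\rm dist}(v,\mathcal C)<\epsilon$ and $\|K\|<\epsilon$, which vanish at $K=0$ and satisfy
\begin{equation}\label{lift}
(I+L_1)A_{v+w}(I+L_2)=A_v+K,\qquad \|L_1\|,\|L_2\|<1 .
\end{equation}

\pf The linearization of the left-hand side is
\begin{equation}\label{Lam}
\Lambda_v(w,L_1,L_2)=T_w|_F+L_1A_v+A_vL_2 .
\end{equation}
Let $P,P'$ be the projections of Section 2.2 for $A_v$, and let $A^+$ satisfy $A_vA^+=I-P'$ and $A^+A_v=I-P$. By Proposition 3.1 there is $w$, linear and bounded in $K$, such that $K'=K-T_w|_F$ satisfies $P'K'P=0$. Then
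$$
K'=(P'K'A^+)A_v+A_v(A^+K').
$$
So $\Lambda_v$ has a bounded right inverse $\Gamma$. For $v'$ near $v$, the operator $\Gamma(\Lambda_{v'}\Gamma)^{-1}$ is a right inverse of $\Lambda_{v'}$. A partition of unity now gives right inverses $\Gamma_v$ which are continuous in $v$, and hence bounded near $\mathcal C$. With $(w,L_1,L_2)=\Gamma_v\tilde K$, Eq.~(\ref{lift}) becomes a polynomial equation $\tilde K+{\rm O}(\|\tilde K\|^2)=K$. The contraction principle solves it. \eop

\st{Proposition 3.3.} Let $B_1,\dots,B_p\subset\C$ be disjoint sets, each a point, a closed segment or a closed rectangle, of dimensions $d_1,\dots,d_p$. Let $X$ be a compact polyhedron with $\dim X<\sum(4-d_l)$. Then the maps $X\to E$ which avoid $\Sigma_{B_1}\cap\dots\cap\Sigma_{B_p}$ are open and dense in $C(X,E)$. The same holds for $E'$ and the sets $\Sigma'_{B_l}$.

\pf Openness is clear. For density we may assume that $f:X\to E$ is piecewise linear with vertices in $C_0^\infty$. Then $T_{f(\theta)}(k)$ is smooth in $(\theta,k)$ over each simplex.

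Fix $\theta\in X$ and $F=\{k_1,\dots,k_p\}$ with $k_l\in B_l$. The map in Proposition 3.1 is onto already on the dense subspace $C_0^\infty$. Therefore $\Lambda_{f(\theta)}$ remains onto when $w$ is confined to a suitable finite-dimensional space $W\subset C_0^\infty$. Surjectivity is an open condition, and $X\times\prod B_l$ is compact. So one space $W$ serves for all $\theta$, all $k_l$ near $B_l$, and all potentials $f(\theta)+w$ with small $w\in W$.

Let $\theta$ range over an open simplex, and $k_l$ over a small neighbourhood of $B_l$ in its affine span. Consider the set of $(\theta,k_1,\dots,k_p,w)$ for which each $k_l$ is an eigenvalue of $f(\theta)+w$ with a prescribed multiplicity $m_l\ge1$. Near each of its points this is the zero set of the reduced matrices, whose derivative in $w$ is onto. It is thus a manifold of dimension at most
$$
\dim X+\sum(d_l-4m_l^2)+\dim W<\dim W .
$$
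These countably many manifolds project to a null set in $W$, so $f+w$ has the required property for almost every small $w$.

For $E'$ we use smooth compactly supported $\K$-valued functions of $k$. Their values at distinct points are arbitrary, which replaces Proposition 3.1. \eop

By Baire's theorem, a generic family with fewer than $2p$ parameters contains no potential with $p$ distinct eigenvalues. In particular, every path in $L^2$ is a uniform limit of paths in $\R$.

\section{Classification of Families of Potentials}

Let $G$ be the group of invertible operators in $I+\K$. Fix increasing orthogonal projections $P_d$ of rank $d$ which converge strongly to $I$. Then $P_dKP_d\to K$ uniformly on compact subsets of $\K$. Hence $G$ is weakly equivalent to $\bigcup GL_d(\HH)\simeq Sp$, as in Ref.~\cite{Pa}. The fibrations $Sp(d)\to Sp(d+1)\to S^{4d+3}$ show that the inclusion $GL_m(\HH)\subset G$ is $(4m+2)$-connected. By definition $\R'=\Omega^2G$, and Bott periodicity \cite{Bo} gives $\Omega^2Sp\simeq U/O$, with the homotopy groups listed in Eq.~(\ref{table}). Our task is to compare $\R$ with $\R'$.

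\subsection{Finitely Many Values of the Spectral Parameter}

Fix a finite set $F\subset\C$. We show that every homotopy problem can be solved close to a family with large kernels, and then that such a family can always be reached.

\st{Lemma 4.1.} Let $A:D^n\to I+\K^F$ be continuous, and suppose that every component of every $A(\theta)$ has a kernel of dimension at least $n$. For each $\epsilon>0$ there is $\delta>0$ with the following property. Any $\gamma:D^n\to G^F$ with $\|\gamma-A\|<\delta$ on $S^{n-1}$ is homotopic in $G^F$, relative to $S^{n-1}$, to a map with $\|\gamma-A\|<\epsilon$ on $D^n$.

\pf Let $A_0\in I+\K$ have a kernel of dimension $m$. After multiplication by an element of $G$ we have $A_0=I-P$, with $P$ of rank $m$. Nearby operators factor uniquely as
\begin{equation}\label{fact}
\begin{pmatrix}I&b\\0&I\end{pmatrix}
\begin{pmatrix}\Sr&0\\0&I+K\end{pmatrix}
\begin{pmatrix}I&0\\c&I\end{pmatrix},
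\end{equation}
and $\Sr,b,c,K$ are local coordinates. If $O$ is a product of small balls in these coordinates, then $O\cap G$ retracts by deformation onto the set of small invertible $\Sr$. So the pair $(G,O\cap G)$ is $(4m+2)$-connected. It follows that each $A(\theta)$ has arbitrarily small neighbourhoods $O$ for which $(G^F,O\cap G^F)$ is $n$-connected.

By compactness there are numbers $\epsilon=\epsilon_n>\dots>\epsilon_{-1}=\delta>0$ such that each ball of radius $2\epsilon_{l-1}$ about a point $A(\theta)$ lies in such an $O$ of diameter less than $\epsilon_l$. Triangulate $D^n$ so that $A$ varies by less than $\delta$ on each simplex. Suppose $\|\gamma-A\|<\epsilon_{l-1}$ on the $(l-1)$-skeleton, and let $\sigma$ be an $l$-simplex not contained in $S^{n-1}$. Then $\gamma(\partial\sigma)$ and $A(\sigma)$ lie in one set $O$ of diameter less than $\epsilon_l$. We deform $\gamma|_\sigma$ into $O\cap G^F$ relative to $\partial\sigma$, and extend these homotopies to $D^n$, keeping $S^{n-1}$ fixed. Induction on $l$ completes the proof. \eop

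Large kernels are supplied by the potentials of the Dirac spheres (see Ref.~\cite{Tai}),
\begin{equation}\label{sphere}
r_*=\frac N\rho,\qquad \rho=1+|z|^2,\qquad N=1,2,\dots
\end{equation}
For every $c\in\C$, differentiation shows that
$$
\varphi_1=\rho^{-N}(z-c)^{N-1}(1+c\bar z)^N,\qquad \varphi_2=\rho^{-N}(z-c)^N(1+c\bar z)^{N-1}
$$
solve Eq.~(\ref{Dir}) with $u=r_*$. These solutions are ${\rm O}(|z|^{-1})$. The coefficients of $1,c,\dots,c^{2N-1}$ in $\varphi_1$ are nonzero and have different angular dependence. Hence $k=0$ is an eigenvalue of $r_*$ of multiplicity at least $N$.

\st{Lemma 4.2.} Let $f:S^{n-1}\to\R_F$ be such that $A_f$ is null-homotopic in $G^F$. Then there is a map $\tilde u:D^n\to E$ such that each $k\in F$ is an eigenvalue of every $\tilde u(\theta)$ of multiplicity at least $n$. Moreover, there is a homotopy $f_s$ in $E$ from $f_0=f$ to $f_1=\tilde u|_{S^{n-1}}$ which stays in $\R_F$ for $s<1$.

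\pf Extend $f$ to $u:D^n\to E$, and extend $A_f$ to $\gamma:D^n\to G^F$. The difference $K=\gamma-A_u$ vanishes on $S^{n-1}$. Replacing $K$ by $P_dKP_d$ with $d$ large, we may assume that its components have rank at most $d$.

Take $r_*$ with $N=n+d$, and let $m\ge N$ be the multiplicity of its eigenvalue $0$. By Proposition 3.1, its perturbation matrix $M_0$ maps some subspace $W\subset E$ bijectively onto $\HH^{m\times m}$. For $r=(r_k)\in E^F$ put $\beta_\lambda(r)=\sum_{k\in F}e_k\,r_k^\lambda$. By Eq.~(\ref{sym}), for $k\in F$,
\begin{equation}\label{glue}
U_\lambda^{-1}\gamma_k(\theta)^{-1}\big[\gamma_k(\theta)+T_{\beta_\lambda(r)}(k)\big]U_\lambda=I+T_{r_k}(0)+\mathcal E ,
\end{equation}
where
$$
\mathcal E=U_\lambda^{-1}(\gamma_k^{-1}-I)U_\lambda T_{r_k}(0)+U_\lambda^{-1}\gamma_k^{-1}U_\lambda\sum_{k'\ne k}T_{r_{k'}}(\lambda(k-k')) .
$$
The first term contains $U_\lambda$ between two compact operators, and Lemma 2.1 applies to the second. Therefore $\|\mathcal E\|\to0$ as $\lambda\to\infty$, uniformly in $\theta$ and for $r$ in compact sets. Note that $\mathcal E$ is linear in $r$.

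Form the reduced matrices of the operators (\ref{glue}) with respect to $I+T_{r_*}(0)$, for $r$ near $(r_*,\dots,r_*)$ in the finite-dimensional space $(r_*+W)^F$. As functions of $r$ they converge in $C^1$, uniformly in $\theta$, to a local diffeomorphism onto a neighbourhood of zero in $(\HH^{m\times m})^F$. So there is $t_0>0$ such that, for large $\lambda$ and $0\le t\le t_0$, all these matrices equal $tI$ at a point $r=r(\lambda,\theta,t)$. This point is continuous in $(\theta,t)$. As $\lambda\to\infty$ it converges uniformly to a point $r(t)$ independent of $\theta$.

The components of $r(t_0)$ lie in $\R_{\{0\}}$, which is path connected by Proposition 3.3. Fix a path in $(\R_{\{0\}})^F$ from $0$ to $r(t_0)$. Continue it by the segment to $r(\lambda,\theta,t_0)$, and then by $r(\lambda,\theta,t)$ with $t$ decreasing to $0$. For a large fixed $\lambda$, the operators (\ref{glue}) are invertible along the whole path except at its end, where their kernels have dimension $m$.

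Put $\tilde u(\theta)=u(\theta)+\beta_\lambda(r(\lambda,\theta,0))$. The operator $I+T_{\tilde u}(k)$ differs from the bracket in Eq.~(\ref{glue}) by an operator of rank at most $d$. Its kernel thus has dimension at least $m-d\ge n$. On $S^{n-1}$ we have $\gamma=A_f$, so $f+\beta_\lambda(r)$, with $r$ running along the path, is the required homotopy. \eop

\st{Proposition 4.3.} The map $u\mapsto A_u$ is a weak homotopy equivalence from $\R_F$ to $G^F$.

\pf Both spaces are path connected. Let $f:S^{n-1}\to\R_F$, and let $\gamma:D^n\to G^F$ extend $A_f$. We must deform the pair $(f,\gamma)$ to one which comes from a map $D^n\to\R_F$.

Take $\tilde u$ and $f_s$ from Lemma 4.2. Take $\epsilon$ from Lemma 3.2 for $\mathcal C=\tilde u(D^n)$, and $\delta$ from Lemma 4.1 for $A_{\tilde u}$ and $\epsilon/2$. For $s<1$ close to $1$, the map $f_s$ extends to $v:D^n\to E$ with
$$
\|v-\tilde u\|<\epsilon,\qquad\|A_v-A_{\tilde u}\|<\min(\delta,\epsilon/2).
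$$
Replace $f$ by $f_s$, and attach the corresponding homotopy to $\gamma$ as a collar. By Lemma 4.1 we may then assume that $K=\gamma-A_v$ has norm less than $\epsilon$. Lemma 3.2 gives $\gamma=(I+L_1)A_{v+w}(I+L_2)$, where $w$, $L_1$ and $L_2$ vanish on $S^{n-1}$ because $K$ does. Thus $v+w$ maps $D^n$ to $\R_F$ and extends $f_s$. Shrinking $L_1$ and $L_2$ linearly to zero deforms $\gamma$ to $A_{v+w}$. \eop

\subsection{The Whole Spectral Plane}

We can now prove the main result.

\st{Proposition 4.4.} The map $T:\R\to\R'$ is a weak homotopy equivalence. Thus the set of $L^2$ potentials without embedded eigenvalues has the weak homotopy type of $\Omega^2Sp\simeq U/O$, and its homotopy groups are given by Eq.~(\ref{table}).

\pf For a closed set $Z\subset E'$, let $h_*(Z)$ be the homology of the mapping cone of the map of integral singular chains
$$
T:C_*(E,E\setminus T^{-1}Z)\to C_*(E',E'\setminus Z).
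$$
These groups restrict to smaller closed sets and have Mayer--Vietoris sequences. Since simplices are compact, $h_*(\bigcap Z_N)=\varinjlim h_*(Z_N)$ for every decreasing sequence of closed sets. As $E$ and $E'$ are contractible, $T:\R\to\R'$ is a homology isomorphism exactly when $h_*(\Sigma')=0$. We prove this in Steps 1--3.

{\em Step 1: points.} For a finite set $F\subset\C$, the evaluation $E'\to\K^F$ has a bounded linear right inverse, so $\R'_F\simeq G^F$. By Proposition 4.3, $h_*$ vanishes on every finite union of the sets $\Sigma'_{\{k\}}$. We may allow $k=\infty$, since $\Sigma'_{\{\infty\}}$ is empty. Applying the Mayer--Vietoris sequence to the sets $\Sigma'_F\cup\bigcap_{k\in F'}\Sigma'_{\{k\}}$, by induction on $|F'|$, we get
\begin{equation}\label{pts}
h_*\big(\Sigma'_{\{k_0\}}\cap\dots\cap\Sigma'_{\{k_s\}}\big)=0,\qquad k_0,\dots,k_s\in\hat\C .
\end{equation}

{\em Step 2: covers.} Start with two closed cells in $\hat\C$, a square and the closure of its complement, and use two operations. The first cuts a rectangle by a segment parallel to a side, whose endpoints are not corners of existing rectangles. The second detaches a square frame from the unbounded cell and divides it into two full-width horizontal strips and two vertical rectangles. Neither operation creates a point which belongs to four cells. We obtain finite covers $\mathcal Q_1,\mathcal Q_2,\dots$ of $\hat\C$, each subdividing the previous one, whose cells have spherical diameters tending to zero. In each cover, the points lying in two cells are contained in finitely many segments, and only finitely many points lie in three.

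For a nonempty set of cells $J\subset\mathcal Q_N$ put $Z_J=\bigcap_{Q\in J}\Sigma'_Q$. We claim that
\begin{equation}\label{van}
h_l(Z_J)=0\qquad\mbox{for }l<\tfrac43|J| .
\end{equation}
An element of $Z_J$ has an eigenvalue in each cell of $J$. Choose one for each cell, and let $k_1,\dots,k_p$ be the distinct points chosen. If $k_a$ belongs to $n_a\le3$ cells, then $\sum n_a\ge|J|$. We can enclose the $k_a$ in disjoint sets $B_a$ as in Proposition 3.3, of dimensions $d_a=3-n_a$, taken from a fixed countable collection. Then
$$
\sum(4-d_a)=\sum(n_a+1)\ge\tfrac43\sum n_a\ge\tfrac43|J| .
$$
By Proposition 3.3 and Baire's theorem, a map from a polyhedron of dimension $l<\frac43|J|$ can be moved off $Z_J$ by an arbitrarily small perturbation. The same is true for $T^{-1}Z_J$ in $E$. So both pairs in the definition of $h_*(Z_J)$ are $l$-connected, which proves Eq.~(\ref{van}).

{\em Step 3: passage to the limit.} Let $C_*^J=C_*(E)/\sum_{Q\in J}C_*(\R_Q)$. This complex computes $H_*(E,E\setminus T^{-1}Z_J)$, because the sets $\R_Q$ are open. It has a basis consisting of the simplices which meet $\Sigma_Q$ for every $Q\in J$. The alternating \v Cech sequence
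$$
0\to C_*(E,\R)\to\prod_{|J|=1}C_*^J\to\prod_{|J|=2}C_*^J\to\cdots
$$
is exact. Indeed, a singular simplex $\sigma$ which meets $\Sigma$ contributes the augmented cochain complex of the full simplex on the nonempty set $\{Q:\sigma\mbox{ meets }\Sigma_Q\}$.

We form the same sequence for $E'$ and take mapping cones. This gives a spectral sequence with finitely many columns and first page
\begin{equation}\label{ss}
\prod_{|J|=s+1}h_l(Z_J)\ \Longrightarrow\ h_{l-s}(\Sigma').
\end{equation}
Thus $h_n(\Sigma')$ has a filtration $h_n(\Sigma')=\mathcal F_N^0\supset\mathcal F_N^1\supset\cdots$, in which $\mathcal F_N^s/\mathcal F_N^{s+1}$ is a subquotient of the term with $l=n+s$. By Eq.~(\ref{van}), $\mathcal F_N^{3n}=0$ for every $N$. Sending each cell of $\mathcal Q_{N+1}$ to its parent in $\mathcal Q_N$ induces a map from the $N$th spectral sequence to the next one. On $h_*(\Sigma')$ this map is the identity.

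Every element of the first page is annihilated by sufficiently many subdivisions. Otherwise K\"onig's lemma gives nested tuples of cells $(Q_0^N,\dots,Q_s^N)$ on which its restrictions never vanish. The cells $Q_a^N$ shrink to a point $k_a$, and $\bigcap_N\Sigma'_{Q_a^N}=\Sigma'_{\{k_a\}}$. The restrictions then define a nonzero element of the group (\ref{pts}), which is impossible.

Consequently, each element of $\mathcal F_N^s$ lies in $\mathcal F_{N'}^{s+1}$ for some $N'>N$. After $3n$ repetitions we find $h_n(\Sigma')=0$.

{\em Step 4: homotopy groups.} Both $\R$ and $\R'$ are path connected by Proposition 3.3. A connected space is called simple if $\pi_1$ acts trivially on all $\pi_l$, $l\ge1$. An integral homology isomorphism between simple spaces is a weak equivalence \cite[Proposition 4.74]{Ha}. The loop space $\R'$ is simple, so it remains to treat $\R$.

Let $f:S^1\to\R$ and $g:S^l\to\R$ be based at the zero potential. The inverses of $I+T_f(k)$ and $I+T_g(k)$ are uniformly bounded. For every $k$, either $|k|\ge|\kappa|/2$ or $|k-\kappa|\ge|\kappa|/2$. By Lemma 2.1, one of the last two terms in
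$$
I+T_{f+e_\kappa g}(k)=I+T_f(k)+T_g(k-\kappa)
$$
is therefore uniformly small when $|\kappa|$ is large. So $f(\theta)+e_\kappa g(\theta')$ maps $S^1\times S^l$ to $\R$. Its restrictions to the factors are $f$ and $e_\kappa g$, and the latter is homotopic to $g$ through $e_{t\kappa}g$. Hence the Whitehead product of $f$ and $g$ vanishes, and $\R$ is simple. \eop

Let $Y\subset X$ be a pair of compact polyhedra, and let $u:X\to L^2$ be continuous with $u(Y)\subset\R$. The Fredholm operators $I+T_{u(\theta)}(k)$ are invertible over $Y_1=(Y\times\hat\C)\cup(X\times\{\infty\})$. They define a class in $[Y_1,G]=KSp^{-1}(Y_1)$, whose coboundary is the index of the family,
$$
{\rm ind}\,u\in KSp(X\times\hat\C,Y_1)=KSp^{-2}(X,Y).
$$

\st{Proposition 4.5.} The family $u$ can be deformed, keeping it fixed on $Y$, to a family without embedded eigenvalues if and only if ${\rm ind}\,u=0$. If ${\rm ind}\,u\ne0$, then every family which is sufficiently close to $u$ on $Y$ contains a potential with an embedded eigenvalue.

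\pf By the exact sequence of the pair, ${\rm ind}\,u=0$ if and only if the map $Y_1\to G$ extends over $X\times\hat\C$. This means that $T\circ u|_Y$ extends to a map $X\to\R'$. By Proposition 4.4, this is equivalent to the existence of an extension of $u|_Y$ to a map $X\to\R$. Such an extension is joined to $u$ by a linear homotopy. The last statement holds because $\R$ is open and the index depends only on the homotopy class of $u|_Y$ in $\R$. \eop

\subsection{An Explicit Family through a Single Lump}

The lump $u_0=1/\rho$ is the case $N=1$ of Eq.~(\ref{sphere}). At $k=0$ it has the bound state and the adjoint bound state
$$
\psi_0=(z+j)^{-1}=\frac{\bar z-j}\rho,\qquad\phi_0=\frac{zj-1}\rho .
$$

This is its only eigenvalue, and it has $m=1$ \cite{Pe}. Here is a short verification. Let $\Psi=e^{ikz}\psi$ with a bound state $\psi$. Since $\psi_0=ij\phi_0i$, Eq.~(\ref{bal}) says that the form $\psi_0\,dz\,\Psi$ is closed. It has a primitive $\omega$ with $e^{-ikz}\omega\in L^4$. For $k\ne0$ we integrate along parallel rays on which $e^{ikz}$ decays. For $k=0$ we use the Sobolev inequality, the form being in $L^{4/3}$. Now $\db\omega=-u_0j\Psi$, so $\db(\Psi+\omega)=0$, and Liouville's theorem gives $\Psi=-\omega$. Hence $d[(z+j)\Psi]=0$. So $\Psi$ is a right multiple of $\psi_0$, which forces $k=0$ unless $\Psi=0$.

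The perturbation matrix is the single quaternion
\begin{equation}\label{Mlump}
M_0(v)=-\iint\frac{v+|z|^2\bar v}{\rho^2}\,dxdy+\left(\iint\frac{z(\bar v-v)}{\rho^2}\,dxdy\right)j .
\end{equation}
Up to conjugation and constant factors, the two integrals are the elements $P_{jj}$ and $K_{jj}$ of Ref.~\cite{PS}. For real $a$ and $b$, consider the potentials
\begin{equation}
u_{a,b}=\frac{1+a}{1+|z|^2}+3ib\,\frac{1-|z|^2}{(1+|z|^2)^2}.
\end{equation}

\st{Proposition 4.6.} For small $\epsilon>0$, the loop $u_{a,b}$, $a^2+b^2=\epsilon^2$, lies in $\R$ and generates $\pi_1(\R)=\Z$. Every continuous disc in $L^2$ whose boundary is sufficiently close to this loop contains a potential with an embedded eigenvalue.

\pf We have $T_{u_{a,b}}(k)=T_{u_0+v}(0)$ with $v=e_{-k}u_{a,b}-u_0$. From Eq.~(\ref{Mlump}) and dominated convergence,
$$
M_0(u_{a,b}-u_0)=-\pi(a+ib),\qquad M_0((e_{-k}-1)u_0)=\pi i\bar kj+{\rm o}(|k|).
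$$
Also $\|(e_{-k}-1)u_0\|_2={\rm O}(|k|^{3/4})$, because $|z|^{3/4}u_0\in L^2$. So Eq.~(\ref{red}) gives
\begin{equation}\label{Slump}
\Sr=-\pi(a+ib)+\pi i\bar kj+{\rm o}(|a|+|b|+|k|).
\end{equation}
Outside any neighbourhood of $k=0$, the operators $I+T_{u_0}(k)$ have uniformly bounded inverses. Therefore, for $a^2+b^2\le\epsilon^2$, the operator $I+T_{u_{a,b}}(k)$ is invertible except at $a=b=k=0$.

The class of the loop in $\pi_1(\R')=\pi_3(G)$ is thus represented by a small three-sphere about this point. By Eqs.~(\ref{fact}) and (\ref{Slump}), it comes from a map $S^3\to GL_1(\HH)$ of degree $\pm1$, so it is a generator. Propositions 4.4 and 4.5 complete the proof. \eop

For $u_0+\epsilon v$ with a fixed $v\in L^2$, the same computation gives $\Sr=\epsilon M_0(v)+\pi i\bar kj+{\rm o}(|\epsilon|+|k|)$. If the first integral in Eq.~(\ref{Mlump}) is nonzero, there are no eigenvalues for small real $\epsilon\ne0$. This recovers the criterion of Refs.~\cite{GK,PS,Pe}.

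\section{Concluding Remarks}

An eigenvalue imposes at least four real conditions on the potential, and the spectral parameter can absorb only two of them. By Proposition 3.1, these conditions are independent at every potential, including all multi-lump and degenerate ones. This accounts for the structural instability. The two conditions that remain at a lump are the real and imaginary parts of $P_{jj}$, and the winding number of $P_{jj}$ makes the eigenvalue stable in two-parameter families. Proposition 4.4 shows that this winding number extends to a complete invariant of loops in $\R$, and that every higher obstruction is an index.

The classification does not depend on the use of rough potentials. Since $\R$ is open, maps and homotopies can be made piecewise linear, with vertices in any dense linear subspace of $L^2$. The same invariants therefore classify families of smooth compactly supported potentials, or of bounded potentials with the decay ${\rm O}(|z|^{-2})$ assumed in Ref.~\cite{PS}.

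Two limitations should be kept in mind. The deformation in Proposition 4.5 need not be small, since distant eigenvalues with opposite local indices may have to cancel. Also, our results concern the spectral problem, and we have not proved here that the corresponding solutions of the DSII equation disperse.

\section*{Appendix A. Regularity and Uniqueness of Bound States}

For $2<r<\infty$, the Hardy--Littlewood--Sobolev inequality for the Cauchy transform reads
\begin{equation}
\|\db^{-1}f\|_r\le C_r\|f\|_{2r/(2+r)} .\tag{A.1}
\end{equation}
By Liouville's theorem, $\chi=\db^{-1}\db\chi$ whenever $\chi\in L^r$ and $\db\chi\in L^{2r/(2+r)}$.

\st{Lemma A.1.} Let $q\in L^2$, and let $\chi$ solve $\db\chi=qj\chi$. If $\chi\in L^r$ for one $r\in(2,\infty)$, then $\chi\in L^s$ for all $s\in(2,\infty)$, and $\chi\in\mathcal H$.

\pf Write $q=q_1+q_2$ with $q_1\in C_0^\infty$ and $\max(C_r,C_s)\|q_2\|_2<1$. Then
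$$
\chi-\db^{-1}(q_2j\chi)=\db^{-1}(q_1j\chi)\in L^r\cap L^s .
$$
The Neumann series for $\chi$ converges in both spaces. Taking $s=4$, we get $\db\chi\in L^{4/3}\subset\dot H^{-1/2}$, so $\chi\in\mathcal H$. \eop

\st{Lemma A.2.} Let $u\in L^2$, and let $\psi_k$ be bound states at the points $k$ of a finite set. If $\sum e^{ikz}\psi_k$ vanishes on a disc, then every $\psi_k$ is zero.

\pf We use Carleman's method. Let $\chi\in L^4_{\rm loc}$ satisfy $|\db\chi|\le|u||\chi|$. Let $\eta$ be a real Lipschitz cutoff, and let $h$ be holomorphic near its support. Suppose that $\eta h\chi\in L^4$ and $\|u\|_{L^2({\rm supp}\,\eta)}\le1/(2C_4)$. Then the term containing $u$ can be absorbed in Eq.~(A.1), and
\begin{equation}
\|\eta h\chi\|_4\le2C_4\big\||h||\chi||\nabla\eta|\big\|_{4/3}.\tag{A.2}
\end{equation}

Choose $R_0$ so that the smallness condition holds on every disc of radius $2R_0$. Suppose $\chi$ vanishes near $z_0$. Take $\eta=1$ for $|z-z_0|\le R_0$, $\eta=0$ for $|z-z_0|\ge2R_0$, and $h=R_0^n(z-z_0)^{-n}$. The pole of $h$ is harmless, since $\chi$ vanishes near it. The right-hand side of Eq.~(A.2) stays bounded as $n\to\infty$, so $\chi=0$ for $|z-z_0|<R_0$. By iteration, a solution which vanishes on a disc vanishes everywhere. In particular $\sum e^{ikz}\psi_k=0$ on $\C$.

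Discard the zero terms, and suppose that some remain. Let $k$ be an extreme point of the convex hull of the remaining exponents. In some open sector we then have
$$
|\psi_k|\le e^{-c|z|}\sum_{k'\ne k}|\psi_{k'}|,\qquad c>0 .
$$
Choose $R$ so that the smallness condition holds for $|z|\ge R$. Let $\eta$ vanish for $|z|\le R$ and in a narrower sector, and let it equal $1$ for $|z|\ge2R$ outside the original sector. Off the central ray of the narrower sector, a unimodular multiple $f$ of a branch of $z^{1/4}$ satisfies ${\rm Re}\,f\ge|z|^{1/4}/\sqrt2$. Apply Eq.~(A.2) to $\chi=\psi_k$ and $h=z^ne^{-\epsilon f}$. Because of the decay in the sector, the right-hand side stays bounded as $\epsilon\downarrow0$. Hence $z^n\psi_k\in L^4$ for every $n$.

Now take a radial $\eta$, equal to $0$ for $|z|\le R$ and to $1$ for $|z|\ge2R$, and put $h=(z/2R)^n$. Letting $n\to\infty$ in Eq.~(A.2) gives $\psi_k=0$ for $|z|>2R$, and hence everywhere. This is a contradiction. \eop

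\end{document}
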